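\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\scal}{scal}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\mathrm d}
\newcommand{\tM}{\widetilde M}

\title{The positive mass theorem for conformally flat manifolds
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\textsc{Abstract.---}
Schoen and Yau proved that, on a compact conformally flat manifold of positive
scalar curvature, the Green function of the conformal Laplacian has a positive
constant term unless the manifold is conformally a round sphere. Shorter proofs
were found by Ammann and Humbert for spin manifolds and by Jammes in even
dimension. We deduce the theorem from the maximum principle and Harnack's
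inequality. The argument involves only functions, contains no integration, and
needs no assumption on the topology or on the parity of the dimension.

Keywords: positive mass theorem, conformal Laplacian, maximum principle.

\medskip
\textsc{R\'esum\'e.---}
Nous d\'eduisons du principe du maximum et de l'in\'egalit\'e de Harnack le
th\'eor\`eme de la masse positive de Schoen et Yau pour les vari\'et\'es
compactes conform\'ement plates \`a courbure scalaire strictement positive.
L'argument ne porte que sur des fonctions, ne fait appel \`a aucune
int\'egration, et ne d\'epend ni de la topologie ni de la parit\'e de la
dimension.
}

\section{Introduction}

Every Riemannian metric on a compact manifold is conformal to one of constant
scalar curvature. This answer to the Yamabe problem is the outcome of the work
of H.~Yamabe \cite{ya60}, N.~Trudinger \cite{tr68}, T.~Aubin \cite{au76} and
R.~Schoen \cite{sc84} (see \cite{lp87}). For a (locally) conformally flat
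manifold $(M,g)$ of positive scalar curvature, Schoen's argument depends on the
sign of a single number, defined from the conformal Laplacian
$L_g=\frac{4(n-1)}{n-2}\Delta_g+\scal_g$. Given $P\in M$, choose a metric $g_0$
conformal to $g$ and flat near $P$, and Euclidean coordinates $y$ for $g_0$
centred at $P$. The Green function, that is, the solution of
$L_{g_0}\Gamma_P=\delta_P$, is positive and satisfies
\begin{equation}\label{intro:green}
\Gamma_P=\frac1{4(n-1)\omega_{n-1}|y|^{n-2}}+A_P+O(|y|),
\end{equation}
where $\omega_{n-1}$ is the volume of the unit sphere $S^{n-1}$. The number in
question is the \emph{mass} $A_P$. What follows applies to any choice of $g_0$.

Up to a positive factor, $A_P$ is the mass of the asymptotically flat manifold
obtained by blowing up $M$ at $P$. Its sign is thus a case of the positive mass
problem of general relativity, which has been treated with minimal
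hypersurfaces, from \cite{sy79} to the recent preprint \cite{bw26} in arbitrary
dimension, and with spinors by E.~Witten \cite{wi81}. For conformally flat
manifolds, R.~Schoen and S.-T.~Yau \cite{sy88} gave a separate proof, based on
integral estimates on the universal cover.

Two shorter proofs are known under additional assumptions. B.~Ammann and
E.~Humbert \cite{ah05} adapted Witten's method to the case where $M$ is spin.
P.~Jammes \cite{ja11} replaced the spinors by forms of degree $n/2$, which
covers all manifolds of even dimension $n\geq4$. He constructs a singular
harmonic form by Hodge theory, integrates a Weitzenb\"ock formula of
Bourguignon, and reads the mass in the expansion of a boundary term. The case of
equality is then settled by a study of parallel forms. We give a proof which
needs none of these steps, and in which parity plays no role:

\begin{theo}\label{intro:th}
Let $(M,g)$ be a compact connected conformally flat manifold of dimension
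$n\geq4$ with $\scal_g>0$, and let $P\in M$. Then $A_P\geq0$, with equality if
and only if $(M,g)$ is conformally diffeomorphic to the round sphere.
\end{theo}

The setting of the proof is that of \cite{sy88}. On the universal cover, one
divides the minimal Green function by the pull-back of the Green function of the
sphere, and the theorem follows once the quotient $v$ is known to be constant.
To show this, Schoen and Yau integrate a Bochner inequality for the power
$2(n-2)/n$ of $|\de v|$ against cut-off functions, and control the error terms
by integral estimates on both Green functions (see the account in the appendix
of \cite{ch06}; their method also applies to many noncompact manifolds). Our
contribution is to replace all of this analysis by one pointwise observation:
$|\de v|_g^{(n-2)/2}$ is a subsolution of $L_g$, so that $|\de v|_g$ has no
positive maximum. This use of a maximum is in the spirit of Ahlfors' proof of
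the Schwarz lemma \cite{ah38}. The argument extends to $n=3$ with a few more
lines (Remark~\ref{demo:dim3}).

\section{Proof}

We first recall the classical facts that will be used. The Laplacian $\Delta_g$
is the nonnegative one. Hence, when $\scal_g>0$, we have $L_gf>0$ at a positive
local maximum of $f$ and $L_gf<0$ at a negative local minimum. Harnack's
inequality and interior estimates \cite{gt} show that, on a connected open set,
a sequence of nonnegative solutions of $L_gf=0$ which is bounded at one point
has a subsequence converging in $C^\infty_{\mathrm{loc}}$, and that a
nonnegative solution which vanishes at one point vanishes everywhere. The
operator $L_g$ is conformally covariant:
\begin{equation}\label{demo:cov}
L_g(uf)=u^{\frac{n+2}{n-2}}L_{\bar g}f
\qquad\text{if }\bar g=u^{\frac4{n-2}}g.
\end{equation}
By a \emph{conformal chart} we mean a chart $z$ onto the unit ball
$B\subset\R^n$ in which $g=\rho^{\frac4{n-2}}|\de z|^2$. In such a chart,
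$L_gf=0$ if and only if $\rho f$ is harmonic.

By Liouville's theorem, a conformal map from $B$ to $S^n=\R^n\cup\{\infty\}$ is
either a similarity or an inversion followed by a similarity. The pull-backs of
the Euclidean metric by these maps are therefore exactly the metrics
\begin{equation}\label{demo:moeb}
|az-b|^{-4}|\de z|^2,\qquad (a,b)\in(\R\times\R^n)\setminus\{0\}.
\end{equation}
Another consequence, due to N.~Kuiper \cite{ku49}, is that on a simply connected
conformally flat manifold, every germ of conformal map into $S^n$ extends to a
conformal local diffeomorphism defined on the whole manifold, called a
developing map.

The proof rests on the following local statement.

\begin{lem}\label{demo:lem}
Let $g=\rho^{\frac4{n-2}}|\de z|^2$ be a metric of positive scalar curvature on
$B$, with $n\geq4$. Let $v=|az-b|^{n-2}h$, where $h$ is harmonic on $B$ and
$(a,b)\neq0$. Then $|\de v|_g$ has no positive local maximum.
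\end{lem}

\begin{proof}
Suppose that it has one at $z_0$. The function $v$ is $C^1$ and $\de v=0$ where
$az=b$. So $az_0\neq b$, and $w=|\de v|_g^{\frac{n-2}2}$ is smooth near $z_0$.

Near $z_0$, let $\bar g$ be the flat metric (\ref{demo:moeb}). Since
$|az-b|^{2-n}v=h$, formula (\ref{demo:cov}) shows that $v$ is harmonic for
$\bar g$. In Euclidean coordinates for $\bar g$, the partial derivatives of $v$
are then harmonic too. As $\xi\mapsto|\xi|^{\frac{n-2}2}$ is convex on $\R^n$,
the function $\bar w=|\de v|_{\bar g}^{\frac{n-2}2}$ is subharmonic for
$\bar g$, that is, $L_{\bar g}\bar w\leq0$. If we write
$\bar g=u^{\frac4{n-2}}g$, then $w=u\bar w$, and (\ref{demo:cov}) gives
\[
L_gw=u^{\frac{n+2}{n-2}}L_{\bar g}\bar w\leq0 .
\]
This is impossible at a positive local maximum of $w$.
\end{proof}

\begin{rem}
The exponent $\frac{n-2}2$ is the only one for which the power of $|\de v|$
transforms like the functions on which $L_g$ acts. This is what allows us to
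compute in the flat metric $\bar g$ and to conclude in the metric $g$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{intro:th}]
Write $g=\rho_0^{\frac4{n-2}}g_0$. Let $\pi:\tM\to M$ be the universal cover,
fix $p\in\pi^{-1}(P)$, and lift $g$, $\rho_0$ and the coordinates $y$ near $p$
without changing notation. We compare three functions on $\tM$.

The first is the lift $\Gamma$ of $4(n-1)\omega_{n-1}\Gamma_P/\rho_0$. For the
second, let $\Phi:\tM\to S^n$ be the developing map equal to $y/|y|^2$ near $p$,
and define $H>0$ by $\Phi^*g_{\mathrm{eucl}}=H^{\frac4{n-2}}g$. By
(\ref{demo:moeb}), in every conformal chart of $\tM$ we have
\begin{equation}\label{demo:H}
\rho H=|az-b|^{2-n}\qquad\text{for some }(a,b)\neq0 .
\end{equation}
Both $\Gamma$ and $H$ are positive solutions of $L_gf=0$ outside a closed
discrete set of poles, where they tend to $+\infty$. Near $p$ we have
$\rho_0H=|y|^{2-n}$. So by (\ref{intro:green}), $\Gamma-H$ extends to a smooth
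solution near $p$, and
\begin{equation}\label{demo:mass}
(\Gamma-H)(p)=\frac{4(n-1)\omega_{n-1}}{\rho_0(p)}\,A_P .
\end{equation}

The third function is the minimal Green function $G$, whose construction we
recall. Exhaust $\tM$ by smooth relatively compact domains $\Omega_j\ni p$, with
$\Omega_j=\tM$ if $\tM$ is compact. Let $G_j>0$ be the Dirichlet Green function
of $L_g$ on $\Omega_j$ with pole $p$, normalised so that $H-G_j$ is smooth at
$p$. If $F$ is one of $\Gamma$, $H$, $G_{j+1}$, then $F-G_j$ is smooth at $p$,
is nonnegative on $\partial\Omega_j$, and tends to $+\infty$ at the other poles
of $F$. It cannot have a negative minimum, so $G_j\leq F$. By Harnack's
inequality, $G_j$ increases to a solution $G$ of $L_gG=0$ on
$\tM\setminus\{p\}$ such that $H-G$ is a smooth solution near $p$, and
\[
0<G\leq\Gamma,\qquad G\leq H .
\]

\medskip
We claim that $G=H$. Let $v=G/H$, so that $0\leq v\leq1$. In a conformal chart
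which does not contain $p$, (\ref{demo:H}) gives $v=|az-b|^{n-2}\rho G$. In a
conformal chart which contains $p$, this point is the only pole of $H$, again by
(\ref{demo:H}), and $1-v=|az-b|^{n-2}\rho(H-G)$. Thus, in every conformal chart
and after moving a constant factor, $v$ or $1-v$ has the form
\begin{equation}\label{demo:form}
|az-b|^{n-2}h,\qquad a^2+|b|^2=1,\qquad h\geq0\text{ harmonic on }B .
\end{equation}
In particular $v$ extends to a $C^1$ function on $\tM$, with $v(p)=1$.

Let $S=\sup_{\tM}|\de v|_g\in[0,+\infty]$, and choose $x_k\in\tM$ with
$|\de v|_g(x_k)\to S$. Since $M$ is compact, we may assume that the points
$\pi(x_k)$ lie in one conformal chart $z:U\to B$ of $M$ and converge to its
centre. The component of $\pi^{-1}(U)$ containing $x_k$ is an isometric copy of
$U$. Reading $v$ or $1-v$ on this copy, we obtain functions
\[
v_k=|a_kz-b_k|^{n-2}h_k
\]
of the form (\ref{demo:form}) on the fixed Riemannian ball $(B,g)$, with
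$v_k\leq1$ and $|\de v_k|_g\leq S$.

Pass to a subsequence along which $(a_k,b_k)$ converges to a unit vector
$(a,b)$. At any point where $az\neq b$, the sequence
$h_k\leq|a_kz-b_k|^{2-n}$ is bounded. By Harnack's inequality we may thus assume
that $h_k$ converges in $C^\infty_{\mathrm{loc}}$ to a harmonic function $h$.
Then $v_k$ converges in $C^1_{\mathrm{loc}}$ to $v_\infty=|az-b|^{n-2}h$, so
\[
|\de v_\infty|_g\leq S\ \text{ on }B,\qquad |\de v_\infty|_g(0)=S .
\]
Hence $S$ is finite, and $S=0$ by Lemma~\ref{demo:lem}. So $v\equiv1$, as
claimed.

\medskip
It follows that $\Gamma-H=\Gamma-G\geq0$, and (\ref{demo:mass}) gives
$A_P\geq0$.

Suppose that $A_P=0$. The function $\Gamma-G$ is a nonnegative solution on the
connected open set obtained by removing from $\tM$ the points of $\pi^{-1}(P)$
other than $p$. It vanishes at $p$, hence everywhere. As $G$ has no pole except
$p$, this forces $\pi^{-1}(P)=\{p\}$, so $\tM=M$ is compact. The local
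diffeomorphism $\Phi:M\to S^n$ is then a covering, and therefore a conformal
diffeomorphism. Conversely, if $M$ is conformal to the sphere, then $\tM=M$ and
$\Gamma=G=H$, so $A_P=0$.
\end{proof}

\begin{rem}\label{demo:dim3}
The theorem also holds for $n=3$. The assumption $n\geq4$ was used in two ways.
The first is the subharmonicity of $\bar w$. For a harmonic function $f$ on an
open subset of $\R^3$, we have, wherever $\nabla f\neq0$,
\[
\sum_i\partial_i^2|\nabla f|^{1/2}
=\tfrac12|\nabla f|^{-3/2}
\Bigl(|\nabla^2f|^2-\tfrac32\bigl|\nabla|\nabla f|\bigr|^2\Bigr)\geq0 .
\]
Indeed, if $\mu$ is the operator norm of the trace-free matrix $\nabla^2f$, then
$\bigl|\nabla|\nabla f|\bigr|\leq\mu$ and $|\nabla^2f|^2\geq\frac32\mu^2$. This
is an inequality of E.~Stein and G.~Weiss \cite{sw60}. The second is the
behaviour of $v$ where $az=b$. For $v=|az-b|h$ we have
\[
|\nabla v|^2=|az-b|^2|\nabla h|^2+2ah\langle az-b,\nabla h\rangle+a^2h^2 .
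\]
So although $v$ need not be $C^1$, the function $|\de v|_g^2$ extends smoothly
to $B$, and it converges locally uniformly when $(a,b,h)$ converges as above. In
the lemma, $w$ is then smooth near a positive maximum, and $L_gw\leq0$ extends
by continuity to the point where $az=b$. The rest of the proof is unchanged.
\end{rem}

\begin{rem}
The equality $G=H$ shows that $\Phi^{-1}(\infty)=\{p\}$. Since $p$ is arbitrary
and two developing maps differ by a M\"obius transformation, $\Phi$ is
injective. This recovers a theorem of Schoen and Yau
\cite[Proposition~3.3]{sy88} for $n\geq4$. For $n=3$, it recovers a result that
R.~Aiyama and K.~Akutagawa \cite{aa11} deduced from a positive mass theorem and
the classification of $3$-manifolds of positive scalar curvature.
\end{rem}

\end{document}
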